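\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\jp}{\langle y\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sI}{\mathsf I}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\init}{\mathrm{init}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Blow-up manifolds by time averaging]{Blow-up manifolds for the equivariant
self-dual Chern--Simons--Schr\"odinger equation by time averaging}
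\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Kim and Kwon on the
$m$-equivariant self-dual Chern--Simons--Schr\"odinger equation: pseudoconformal
blow-up occurs under a codimension one condition when $m\ge1$, and the blow-up data
form a Lipschitz manifold in $H^5$ when $m\ge3$.

No repulsivity, virial identity or Morawetz estimate is used. The non-perturbative
errors of the energy method are compact, and a time average as in the RAGE theorem
removes all of them at once. One linear inequality then controls the $H^3$ norm, the
$H^5$ norm, and the difference of two solutions. Since the difference is measured in
$\dot H^1$, we also obtain the Lipschitz manifold in $H^3$ for every $m\ge1$. The
cases $m=1,2$ had been left open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the forward construction of pseudoconformal blow-up for the
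self-dual Chern--Simons--Schr\"odinger equation, due to Kim and Kwon \cite{KK2}. We
prove their main theorems, with their profile, initial data sets and trapped regime,
by a simpler argument. No result of \cite{KK2} is assumed.

\subsection{Self-dual Chern--Simons--Schr\"odinger equation}

Fix an integer $m\ge1$. For fields $e^{im\theta}u(t,r)$ in the Coulomb gauge, the
model of Jackiw and Pi \cite{JP} becomes
\begin{equation}\tag{CSS}\label{CSS}
i\partial_tu+\Big(\partial_{rr}+\frac1r\partial_r\Big)u-\frac{a[u]^2}{r^2}u-A_0[u]u+|u|^2u=0,
\end{equation}
where
\[
a[u]=m-\frac12\int_0^r|u|^2r'dr',\qquad A_0[u]=-\int_r^\infty a[u]|u|^2\frac{dr'}{r'}.
\]
Scaling and phase rotation act on data by
$f_{\lambda,\gamma}=e^{i\gamma}\lambda^{-1}f(\cdot/\lambda)$. With
$D_u=\partial_r-a[u]/r$, the energy is $\frac12\|D_uu\|_{L^2}^2$. It vanishes at the
static solution
\[
Q(r)=\sqrt8\,(m+1)\frac{r^m}{1+r^{2m+2}}.
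\]

Let $H^k_m$ be the space of $m$-equivariant $H^k(\R^2)$ functions. We use the standard
Cauchy theory for $k\in\{3,5\}$; see \cite[Section 2]{LS} and
\cite[Appendix B]{KK1}. Each datum in $H^k_m$ has a unique maximal solution
$u\in C([0,T);H^k_m)$, which depends continuously on the datum. If $T<\infty$, then
$\|u(t)\|_{H^k}$ is unbounded. The quantities $\|u\|_{L^2}$ and $\|D_uu\|_{L^2}$ are
conserved.

\subsection{Known results}

Liu and Smith \cite{LS} proved scattering below the charge of $Q$. Kim and Kwon
constructed pseudoconformal blow-up backward in time in \cite{KK1}, where they also
found its rotational instability, and forward in time in \cite{KK2}. Kim, Kwon and Oh
treated $m=0$ in \cite{KKO} and proved soliton resolution in \cite{KKO2}. K.~Kim
\cite{Kim} showed that every $H^3$ finite-time blow-up with $m\ge1$ is
pseudoconformal.

The forward constructions follow the energy method of \cite{RS,MRR,MRR2}. Its main
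difficulty is a group of localized linear errors that are as large as the gain from
scaling. In \cite{KK2} they are dominated by a truncated virial functional, which rests
on the repulsivity of a conjugated operator. The later papers \cite{KKO,Kim} simplify
the nonlinear terms by working with $D_uu$ and its covariant derivative, and they
correct the energy by Morawetz-type terms. For the three-dimensional energy-critical
NLS, T.~Kim \cite{TK} recently replaced repulsivity by a Kato smoothing estimate,
obtained from uniform resolvent bounds.

\subsection{Main results}

We first fix the objects of \cite{KK2}. Let $L_Q$ be the linearization of
$w\mapsto D_ww$ at $Q$. Put $A_Q=D_Q-1/y$ and $H=A_Q^*A_Q$. The adapted derivatives of
$\eps$ are
\[
\eps_1=L_Q\eps,\qquad\eps_3=HL_Q\eps,\qquad\eps_5=H^2L_Q\eps.
\]
The profile $P(b,\eta)$ is given by \eqref{P}. The space $\Z^\perp$ is the real
orthogonal complement of four functions $\Z_1,\dots,\Z_4$. We allow any
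\emph{admissible} choice in the sense of Section \ref{spaces}; that of \cite{KK2} is
admissible by Lemma \ref{Zlem}.

Throughout the paper,
\[
k\in\{3,5\}\qquad\text{and}\qquad m\ge k-2.
\]
Consider tuples $(\lambda,\gamma,b,\eta,\eps)$ with $\lambda>0$,
$\gamma\in\R/2\pi\mathbb Z$, $0<b<b^*$, $\eta\in\R$ and $\eps\in\Z^\perp\cap H^k_m$. Set
\[
\Phi(\lambda,\gamma,b,\eta,\eps)=[P(b,\eta)+\eps]_{\lambda,\gamma}.
\]
Let $\cU^k_\init$ consist of the tuples with $|\eta|<\frac K2b^{3/2}$ and
$\|\eps\|_{H^k}<b^k$. Let $\cU^k$ consist of those with
\begin{equation}\label{trap}
\begin{gathered}
|\eta|<Kb^{3/2},\quad\|\eps\|_{L^2}<K(b^*)^{1/4},\quad\|\eps_1\|_{L^2}<Kb,\quad
\|\eps_k\|_{L^2}<Kb^{k-1/2},\\
\text{and also }\|\eps_3\|_{L^2}<Kb^3\text{ if }k=5.
\end{gathered}
\end{equation}
Write $\cO^k_\init=\Phi(\cU^k_\init)$ and $\cO^k=\Phi(\cU^k)$. A solution is
\emph{$H^k_m$-trapped} if it lies in $\cO^k$ during its whole forward lifespan.

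\begin{thm}[Existence of blow-up solutions]\label{T1}
The following holds if $K$ is large and $b^*=b^*(K)>0$ is small.
\begin{itemize}
\item (Coordinates) $\cO^k_\init$ is open in $H^k_m$, and $\Phi$ provides coordinates
on it in the sense of Lemma \ref{decomp}.
\item (Trapped solutions) Given $\lambda_0$, $\gamma_0$, $b_0\in(0,b^*)$ and
$\eps_0\in\Z^\perp\cap H^k_m$ with $\|\eps_0\|_{H^k}<b_0^k$, there is $\eta_0$ with
$|\eta_0|<\frac K2b_0^{3/2}$ such that the solution with datum
$\Phi(\lambda_0,\gamma_0,b_0,\eta_0,\eps_0)$ is $H^k_m$-trapped.
\item (Pseudoconformal blow-up) Every $H^k_m$-trapped solution blows up at a finite
time $T$. There are $\ell>0$, $\gamma^*\in\R$ and $u^*\in H^{k-2}_m$ such that
\[
u(t)-Q_{\ell(T-t),\gamma^*}\to u^*\quad\text{in }L^2\text{ as }t\uparrow T.
\]
\end{itemize}
\end{thm}

A subset of a Banach space is a \emph{locally Lipschitz codimension one manifold} if,
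near each of its points, it is the graph of a Lipschitz map from an open subset of a
closed affine hyperplane to a complementary line.

\begin{thm}[Blow-up manifold]\label{T2}
The number $\eta_0$ in Theorem \ref{T1} is unique. The set $\cM^k$ of data in
$\cO^k_\init$ with $H^k_m$-trapped evolution is a locally Lipschitz codimension one
manifold in $H^k_m$.
\end{thm}

\emph{Comments on Theorems \ref{T1} and \ref{T2}.}

1. \emph{Relation with \cite{KK2}.} Theorem \ref{T1} with $k=3$ is
\cite[Theorem 1.1]{KK2}. The two theorems with $k=5$ form \cite[Theorem 1.3]{KK2}.
Theorem \ref{T2} with $k=3$ appears to be new. It settles the case $m\in\{1,2\}$,
posed as an open problem in Comment 6 of \cite{KK2}.

2. \emph{What is removed.} We need no second conjugation, repulsive potential, virial
or Morawetz identity, resolvent bound or logarithmic Hardy inequality. We do not need
orthogonality conditions close to the generalized null space, nor the hierarchy of
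cutoff parameters $M\ll M_1\ll M_2$. The difference of two solutions is estimated
once, in $\dot H^1$, and not in both $L^2$ and $\dot H^3$.

3. \emph{What is borrowed.} The profile, the shooting argument and the identity in
Lemma \ref{conj} come from \cite{KK1,KK2}. So does the device of running one solution
until two scales agree, used in Section \ref{reduction}. Taking $D_uu$ as the unknown
is an idea of \cite{KKO}. Comparing two solutions at equal scales is due to Collot
\cite{Co}, and cone conditions are classical \cite{BJ}. The closest earlier use of
spectral information in place of repulsivity that we know is \cite{TK}, which also
uses the spaces $X^j$ below. Our time average is the one in the proof of the RAGE
theorem \cite{ReS}. Our contribution is to use it as an energy correction, and to find
the $\dot H^1$ cone estimate that it permits.

\subsection{Strategy of the proof}

1. \emph{All critical errors are compact.} The function $D_uu$ solves a Schr\"odinger
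equation whose real potential depends only on $|u|^2$. Subtract the profile, rescale
and apply a power of $H$. The result is an unknown $f\perp\ker H$ with
$\|f\|_{L^2}\sim\|\eps_k\|_{L^2}$ and
\[
(\partial_s+b(\Lambda+k)+iH)f\approx G,\qquad
\|G\|_{L^2}\le b\|\K f\|+O(b^{k+1/2}).
\]
Here $\Lambda$ generates the $L^2$ scaling, and $\K$ is a fixed compact operator. Its
form and size will not matter.

2. \emph{Time averaging.} The operator $H$ has continuous spectrum on $(\ker H)^\perp$.
Hence $\|\K e^{-isH}f\|^2$ has a small average over a long fixed time interval.
Equivalently, $\|\K f\|^2$ is bounded by a time derivative plus a small multiple of
$\|f\|_{L^2}^2$. This gives the modified energy of Proposition \ref{avg}, which closes
the bootstrap for $k=3$ and $k=5$ together.

3. \emph{Differences.} For two trapped solutions, the difference of the functions
$D_uu$ obeys an equation of the same type in $L^2$. Its component in $\ker H$ consists
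of one stable and one unstable real mode. Proposition \ref{avg} then yields an
invariant cone.

\subsection*{Notation}

A radial profile $f(y)$ of \emph{index} $n$ is identified with $f(y)e^{in\theta}$.
Thus $\nabla$ and $\Delta$ are Cartesian, and $\partial_\pm=\partial_1\pm i\partial_2$
acts on profiles as $\partial_y\mp n/y$. The functions $u,Q,P,\eps$ have index $m$, and
$D_u$ raises the index by one. The symbols $\Re$ and $\Im$ refer to profiles.
We write $\|\cdot\|$ for the $L^2(\R^2)$ norm, $\langle f,g\rangle=\int\bar fg$ and
$(f,g)_r=\Re\langle f,g\rangle$. We set $\Lambda=y\partial_y+1$,
$\Lambda_{-j}=\Lambda+j$ and $\jp=(1+y^2)^{1/2}$. The smooth cutoff $\chi$ equals $1$
on $[0,1]$ and $0$ on $[2,\infty)$.

The class $S^p$ consists of the smooth functions on $\R^2$ with
$|\nabla^jf|\lesssim_j\jp^{p-j}$ for all $j$. We say that $f=O(A)$ in $S^p$ if these
bounds hold with a factor $A$.

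Constants depend only on $m$ and the $\Z_l$, unless they carry a subscript. The symbol
$o(1)$ tends to $0$ uniformly as $b^*\to0$ with $K$ fixed. The letter $\K$ denotes a
compact real-linear operator into some Banach space. It is independent of the solution
and of $b^*$, and may change from line to line. Before Section \ref{lip} it is also
independent of $K$.

\subsection*{Organization of the paper}

Sections \ref{prelim} and \ref{profile} contain the algebra, the function spaces and
the profile. Section \ref{trapped} reduces the existence of trapped solutions to two
propositions. Section \ref{boot} proves them and completes Theorem \ref{T1}. Section
\ref{lip} proves Theorem \ref{T2}. The facts about function spaces are proved in
Appendix \ref{app}.

\section{Conjugation identity and function spaces}\label{prelim}

\subsection{Conjugation identity}

For $n\in\{0,1\}$ and $a=a[u]$, define $D_{u,n}=D_u-n/r$, $\omega[u]=A_0[u](0)$ and
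\begin{align*}
V_n[u]&=\frac{(a+n)^2-(m+n)^2}{r^2}-|u|^2+\int_0^ra|u|^2\frac{dr'}{r'},\\
W[u]&=-\int_0^r\Re(\bar uD_uu)\,dr'=-\frac12|u|^2+\int_0^ra|u|^2\frac{dr'}{r'}.
\end{align*}
Their values at $r$ involve only $|u|^2$ on $[0,r]$. Since
$\partial_ra=-\frac12r|u|^2$, we have, on functions of index $m+n$ and $m+1$
respectively,
\begin{equation}\label{fact}
-\Delta+V_n[u]=D_{u,n}^*D_{u,n}+W[u],\qquad D_{u,0}D_{u,0}^*=D_{u,1}^*D_{u,1}+|u|^2.
\end{equation}

\begin{lem}[Conjugation identity]\label{conj}
If $u$ is an $H^3_m$ solution and $u_1=D_uu$, then
\[
i\partial_tu=(-\Delta+V_0[u]+\omega[u])u,\qquad
i\partial_tu_1=(-\Delta+V_1[u]+\omega[u])u_1.
\]
\end{lem}

\begin{proof}
The first equation is \eqref{CSS}. It gives $\partial_ta=r\Im(\bar uu_1)$. Also
$\partial_rW=-\Re(\bar uu_1)$. Hence $\mathcal D=i\partial_t-W-\omega$ satisfies
$\mathcal DD_u=D_u\mathcal D-\bar uu_1$. Apply this to $u$ and use
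$\mathcal Du=D_u^*u_1$ and \eqref{fact}. We get
$\mathcal Du_1=D_uD_u^*u_1-|u|^2u_1=D_{u,1}^*D_{u,1}u_1$.
\end{proof}

The potential $V_n[w]$ is the sum of a linear and a quadratic expression in $|w|^2$.
Let $\varrho=|w|^2-|\tilde w|^2$ and
$[\varrho]=\|\varrho\|_{L^\infty}+\|y^{-2}\varrho\|_{L^1}$. By polarization,
\begin{equation}\label{Vinf}
\begin{gathered}
V_n[w]-V_n[\tilde w]=V_n^{\rm lin}(\varrho)+V^{\rm quad}(|w|^2+|\tilde w|^2,\varrho),\\
\|V_n^{\rm lin}(\varrho)\|_{L^\infty}\lesssim[\varrho],\qquad
\|V^{\rm quad}(\sigma,\varrho)\|_{L^\infty}\lesssim\|\sigma\|_{L^1}[\varrho].
\end{gathered}
\end{equation}
The two bounds follow from
$|\int_0^y\varrho\,y'dy'|\le\min(\|\varrho\|_{L^1},y^2\|\varrho\|_{L^\infty})$.

\subsection{Linearization}

We have $a[Q]+1=(m+1)(1-y^{2m+2})/(1+y^{2m+2})$ and $W[Q]=0$. Consequently
$V_0[Q]\in S^{-2}$, $V_1[Q]=-Q^2$ and, on functions of index $m+1$,
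\[
H=-\Delta-Q^2,\qquad H(yQ)=0.
\]
The operator $H=A_Q^*A_Q$ is nonnegative, and its kernel in $L^2$ is $\C yQ$. Kato's
theorem \cite{Ka} says that $-\Delta+V$ has no positive eigenvalue when $V$ is bounded
and $V=o(|x|^{-1})$. Therefore
\begin{equation}\label{spec}
H\text{ has no eigenvalue on }(yQ)^\perp=\{f:\langle yQ,f\rangle=0\}.
\end{equation}
Let $\pi$ be the orthogonal projection onto $(yQ)^\perp$.

The operator $L_Q$ is given by
\begin{equation}\label{LQ}
L_Q(Q\psi)=Q\Big(\partial_y\psi+\frac1y\int_0^yQ^2\Re\psi\,y'dy'\Big).
\end{equation}
By Gronwall's lemma, $\psi$ is determined by $L_Q(Q\psi)$ and $\psi(0)$. Let
$\rho=Q\psi$ solve $L_Q\rho=yQ/(2m+2)$ with $\psi(0)=0$. It is real, and Lemma
\ref{Qeta} will show that $\rho\in S^{-m}$. Put $h_b=-\frac i4y^2Q$ and
$h_\eta=-(m+1)\rho$. Then
\begin{equation}\label{null}
L_Q\Lambda Q=L_Q(iQ)=0,\qquad L_Qh_b=-\tfrac i2yQ,\qquad L_Qh_\eta=-\tfrac12yQ.
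\end{equation}

\subsection{Adapted function spaces}\label{spaces}

For an integer $j\ge0$, let $X^j$ be the space of functions on $\R^2$ for which
\[
\|f\|_j^2=\sum_{i=0}^j\|\jp^{i-j}\nabla^if\|^2
\]
is finite. Smooth compactly supported functions are dense in it, and $S^p\subset X^j$
if $p<j-1$. For $\varrho$ of index $0$ and $g$ of index $1$, set
\[
\sA\varrho=\frac1{y^2}\int_0^y\varrho\,y'dy',\qquad
\sB\varrho=\frac y2\sA\varrho,\qquad\sI g=\int_0^yg\,dy'.
\]
These have indices $0$, $1$ and $0$. In this notation,
\begin{gather}
D_w=\partial_++\sB|w|^2,\qquad L_Qh=D_Qh+2Q\,\sB\Re(Qh),\label{DB}\\
V_n[w]=\big|\sB|w|^2\big|^2-(m+n)\sA|w|^2-\tfrac12|w|^2-\sI\Re(\bar wD_ww).\label{VB}
\end{gather}

\begin{lem}[Calculus in $X^j$]\label{calc}\
\begin{enumerate}
\item $\|f\|_j\sim\|\nabla^jf\|+\|\jp^{-j}f\|$, and $\|f\|_j$ is log-convex in $j$ up
to constants. In particular, $\|f\|_i\|f\|_{j-i}\lesssim\|f\|_0\|f\|_j$.
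\item $\|fg\|_j\lesssim\|f\|_{L^\infty}\|g\|_j+\|g\|_{L^\infty}\|f\|_j$.
\item If $f$ has index $n\ge j$, then $\|f\|_j\sim\|\nabla^jf\|$. If $n\ge1$, then
$\|f\|_{L^\infty}+\|f/y\|\lesssim\|f\|_1$.
\item For $0\le i\le j$, multiplication by an element of $S^{-p}$ maps $X^j$ to
$X^{j-i}$ boundedly if $i\le p$, and compactly if $1\le i<p$.
\item The maps $\sA:X^j\to X^j$, $\sB:X^j\to X^{j+1}$ and, for $j\ge1$,
$\sI:X^j\to X^{j+1}$ are bounded.
\end{enumerate}
\end{lem}

We call $\Z_1,\dots,\Z_4$ \emph{admissible} if they have index $m$, belong to
$S^{-m-4}$, and the matrix of their real inner products with
$\Lambda Q,iQ,h_b,h_\eta$ is invertible. As $k\le m+2$, we then have
\begin{equation}\label{Zb}
|(h,\Z_l)_r|\lesssim\|\jp^{-k}h\|.
\end{equation}

\begin{lem}[Coercivity]\label{coer}
Let $\Gamma_1=\pi L_Q$, $\Gamma_3=HL_Q$ and $\Gamma_5=H^2L_Q$. For $j\in\{1,3,k\}$,
\[
\|\Gamma_jh\|\sim\|h\|_j\qquad\text{for all }h\in X^j\cap\Z^\perp\text{ of index }m.
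\]
In particular, $\Gamma_j$ has a bounded left inverse $\Gamma_j^{-1}:L^2\to X^j$ on this
space.
\end{lem}

Both lemmas are proved in Appendix \ref{app}.

\section{Modified profile}\label{profile}

\begin{lem}[The functions $Q^{(\eta)}$]\label{Qeta}
There is $c>0$ with the following property. For $|\eta|\le c$, the equation
$D_ww=-\frac\eta2yw$ has a unique solution $Q^{(\eta)}=Qe^\varphi$ on
$\{|\eta|y^2\le4c\}$ with $\varphi$ real and $\varphi(0)=0$. On this set,
$\varphi=O(|\eta|)$ and $\partial_\eta\varphi,\partial_\eta^2\varphi=O(1)$ in $S^2$.
Moreover, $\partial_\eta Q^{(\eta)}|_{\eta=0}=h_\eta$.
\end{lem}

\begin{proof}
The problem is equivalent to the Volterra equation
\[
\varphi(y)=-\frac\eta4y^2-\frac12\int_0^y\log\Big(\frac y{y'}\Big)Q^2(e^{2\varphi}-1)\,y'dy'.
\]
Note that $(y'/y)^2\log(y/y')\le1$ and $Q^2\in L^1$. As long as $|\varphi|\le1$,
Gronwall's lemma applied to $\varphi/y^2$ gives $|\varphi|\lesssim|\eta|y^2$. So the
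solution exists while $|\eta|y^2$ is small. Applied to the differentiated equations,
the same argument gives $|\partial_\eta\varphi|\lesssim y^2$ and then, since
$y^2Q^2\in L^1$, $|\partial_\eta^2\varphi|\lesssim y^2$. Spatial derivatives are bounded
by interior estimates for $\Delta\varphi=-\eta-\frac12Q^2(e^{2\varphi}-1)$ on balls of
radius comparable to $\jp$. Finally,
$L_Q\partial_\eta Q^{(\eta)}=-\frac12yQ$ at $\eta=0$.
\end{proof}

On the convex sector $\Sigma=\{0<b<b^*,\ |\eta|\le cb\}$, define
\begin{equation}\label{P}
P=P(b,\eta)=\chi(b^{1/2}y)\widehat P,\qquad\widehat P=Q^{(\eta)}e^{-iby^2/4},
\end{equation}
and set $P(0,0)=Q$. We write $P_0=P$, $P_1=D_PP$ and $\beta=-\frac12(\eta+ib)$.

We have $D_{\widehat P}\widehat P=\beta y\widehat P$. With $a=a[\widehat P]$, it follows
that $W[\widehat P]=\eta(m-a)$ and
\begin{gather*}
D_{\widehat P,n}^*D_{\widehat P,n}(y^n\widehat P)=-\beta\big(\beta y^2+2(a+n+1)\big)y^n\widehat P,\\
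\Lambda(y^n\widehat P)=(\beta y^2+a+n+1)y^n\widehat P.
\end{gather*}
Since $\beta(\beta+ib)=\frac14(b^2+\eta^2)$, \eqref{fact} gives, for $n\in\{0,1\}$,
\begin{equation}\label{exact}
(-\Delta+V_n[\widehat P])(y^n\widehat P)
=\Big(ib\Lambda+(m+n+1)\eta-\frac{b^2+\eta^2}4y^2\Big)(y^n\widehat P).
\end{equation}
The errors of the profile are
\[
\Psi_n=\big(-(b^2+\eta^2)\partial_b+b\Lambda_{-n}-i(m+1)\eta-i\Delta+iV_n[P]\big)P_n.
\]

\begin{prop}[Properties of the modified profile]\label{Pprop}
Let $(b,\eta)\in\Sigma$, and let $\partial$ stand for $\partial_b$ or $\partial_\eta$.
\begin{enumerate}
\item $|P|\lesssim Q$, and $\partial^jP=O(1)$ in $S^{2j-m-2}$ for $j\le2$. For
$0\le\nu\le1$, we have $P-Q=O(b^\nu)$ in $S^{2\nu-m-2}$, while $\partial_bP-h_b$ and
$\partial_\eta P-h_\eta$ are $O(b^\nu)$ in $S^{2\nu-m}$.
\item $P_1=O(b)$ in $S^{-m-1}$. In $S^{1-m}$, we have $P_1-\beta yQ=O(b^2)$ and
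$\partial P_1-(\partial\beta)yQ=O(b)$.
\end{enumerate}
If also $|\eta|\le Kb^{3/2}$, then:
\begin{enumerate}\setcounter{enumi}{2}
\item $|P|^2-Q^2$, $\sB(|P|^2-Q^2)$ and $V_n[P]-V_n[Q]$ are $O_K(b^{3/2})$ in
$S^{-3}$, $S^{-1}$ and $S^0$, respectively.
\item $\|\Psi_n\|_{j-n}\lesssim b^{(m+j+3)/2}$ for $n\le j\le5$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The function $P/Q=\chi(b^{1/2}y)e^{\varphi-iby^2/4}$ is bounded in $S^0$, and each
$\partial$ raises its order by $2$. As $(b,\eta)\to0$, the triple
$(P,\partial_bP,\partial_\eta P)$ tends to $(Q,h_b,h_\eta)$ in $C^\infty_{\rm loc}$.
Integrating along the segment from $0$ to $(b,\eta)$ gives the case $\nu=1$.
Interpolation with $\nu=0$ gives the rest.

For (2)--(4) we consider two regions. In $y\le b^{-1/2}$ we have $P=\widehat P$. In
$y\ge b^{-1/2}$, raising the order of a symbol by $2$ gains a factor $b$.

(2) In the first region $P_1=\beta yP$, and we apply (1). In the second, (1) and
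\eqref{DB} show that $P_1=O(1)$ in $S^{-m-3}$ and $\partial P_1=O(1)$ in $S^{-m-1}$.

(3) In the first region, $|P|^2-Q^2=O(|\eta|)$ in $S^{-4}$ and
$\Re(\bar PP_1)=-\frac\eta2y|P|^2$. In the second, these two functions are $O(1)$ in
$S^{-6}$ and $S^{-7}$. So they are $O_K(b^{3/2})$ in $S^{-3}$ and $S^{-2}$ everywhere.
Now use \eqref{VB}.

(4) In the first region, \eqref{exact} gives $\Psi_0=0$ and
\[
\Psi_1=\big(\tfrac i2(b^2+\eta^2)+\beta(b+i\eta)\big)y\widehat P=0.
\]
Thus $\Psi_n$ is supported in $b^{-1/2}\le y\le2b^{-1/2}$. There each of its terms is
$O(b)$ in $S^{-m-2-n}$, by (1)--(3). Integration gives the claim.
\end{proof}

\section{Trapped solutions}\label{trapped}

\subsection{Decomposition of solutions}

Let $\mathcal L_Q=L_Q^*L_Q$ and $\chi_M=\chi(\cdot/M)$. The orthogonality conditions of
\cite{KK2} are defined by
\begin{align*}
\Z_1&=y^2Q\chi_M-c_1\mathcal L_Q(\rho\chi_M),&\Z_3&=\mathcal L_Q(i\Z_1),\\
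\Z_2&=i\rho\chi_M-c_2\mathcal L_Q(iy^2Q\chi_M),&\Z_4&=\mathcal L_Q(i\Z_2),
\end{align*}
with certain real numbers $c_1,c_2$ whose values we do not need.

\begin{lem}[Admissibility]\label{Zlem}
These functions are admissible for every large $M$.
\end{lem}

\begin{proof}
We have $L_Q^*g=D_Q^*g+Q\int_y^\infty\Re(Qg)\,dy'$, so $\mathcal L_Q$ preserves
$S^{-m-4}$. It is symmetric and preserves real and imaginary functions. By
\eqref{null}, it annihilates $\Lambda Q$ and $iQ$, while $\mathcal L_Q\rho=Q$ and
$\mathcal L_Q(iy^2Q)=-4i\Lambda Q$. Hence the matrix of inner products with
$\Lambda Q,iQ,iy^2Q,\rho$ is triangular. Its diagonal is $(d_1,d_2,-4d_1,-d_2)$, where
$d_1=(\Lambda Q,y^2Q\chi_M)_r\to-\|yQ\|^2$ and
$d_2=(Q,\rho\chi_M)_r\to\|L_Q\rho\|^2>0$ as $M\to\infty$.
\end{proof}

From now on the $\Z_l$ are fixed. On $\overline{\cU^k}$, Lemmas \ref{calc} and
\ref{coer} give
\begin{equation}\label{size}
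\|\eps\|_0=o(1),\qquad\|\eps\|_1\lesssim Kb,\qquad\|\eps\|_2\lesssim Kb^{7/4},\qquad
\|\eps\|_j\lesssim Kb^{j-1/2}\quad(j=3,k).
\end{equation}
In particular $\|P+\eps-Q\|_{H^1}=o(1)$. For large $K$ we also have
$\cU^k_\init\subset\cU^k$.

\begin{lem}[Decomposition]\label{decomp}
The map $\Phi$ is a homeomorphism from $\overline{\cU^k}$ onto $\overline{\cO^k}$, and
it is $C^1$ in $(\gamma,b,\eta,\eps)$ on $\cU^k$. The sets $\cO^k$ and $\cO^k_\init$ are
open in $H^k_m$. On $\cO^k$, the parameters $\lambda,\gamma,b,\eta$ are locally
restrictions of $C^1$ functions on $L^2$.
\end{lem}

\begin{proof}
Continuity and differentiability of $\Phi$ follow from Proposition \ref{Pprop}(1). The
condition $\eps\in\Z^\perp$ reads
\[
\mathbf F_l:=(u,[\Z_l]_{\lambda,\gamma})_r-(P(b,\eta),\Z_l)_r=0,\qquad1\le l\le4.
\]
Suppose that $\|u-Q\|+|\log\lambda|+|\gamma|=o(1)$ and $(b,\eta)\in\Sigma$. Then the
Jacobian of $\mathbf F$ in $(\log\lambda,\gamma,b,\eta)$ is within $o(1)$ of the fixed
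invertible matrix of inner products of the $\Z_l$ with
$\Lambda Q,-iQ,-h_b,-h_\eta$. The implicit function theorem and the symmetries give
the last two assertions.

If two tuples have the same image, we normalize the first to $(\lambda,\gamma)=(1,0)$.
The second then satisfies $\|Q_{\lambda,\gamma}-Q\|=o(1)$, so
$|\log\lambda|+|\gamma|=o(1)$. Since $\overline\Sigma$ is convex, the mean value theorem
for $\mathbf F$ shows that the tuples coincide.

Finally, $\|\Phi\|\sim1$ and $\|\nabla\Phi\|\sim\lambda^{-1}$. If a sequence of images
converges in $H^k$, its parameters therefore stay in a compact set. Along a
subsequence they converge, and then so does $\eps$. Hence $\Phi$ is a closed map.
\end{proof}

\subsection{Existence of trapped solutions}

\begin{prop}[Main bootstrap]\label{main}
There is $C$ independent of $K$ with the following property. If $u(0)\in\cO^k_\init$,
then as long as $u$ stays in $\cO^k$,
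\begin{gather*}
\tfrac12b_0\lambda/\lambda_0\le b\le b_0,\qquad|\eta_s|\le Cb^{5/2},\\
\|\eps\|_0\le Cb_0^{1/2},\qquad\|\eps\|_1\le Cb,\qquad\|\eps\|_k\le Cb^{k-1/2},
\end{gather*}
and $\|\eps\|_3\le b^3$ if $k=5$. Here $ds/dt=\lambda^{-2}$.
\end{prop}

Let $\cO_\pm$ be the set of data in $\cO^k_\init$ such that $\pm\eta>\frac K4b^{3/2}$ at
some time $t\ge0$ before the solution leaves $\cO^k$. Both sets are open, by
continuous dependence and Lemma \ref{decomp}.

\begin{prop}[The sets $\cO_\pm$]\label{pm}
The set $\cO^k_\init$ is the disjoint union of $\cM^k$, $\cO_+$ and $\cO_-$.
\end{prop}

\begin{proof}[Proof of the second part of Theorem \ref{T1}, assuming Proposition
\ref{pm}]
As $\eta_0$ runs through $(-\frac K2b_0^{3/2},\frac K2b_0^{3/2})$, the datum traces a
curve in $\cO^k_\init$ that meets both $\cO_+$ and $\cO_-$. By connectedness it meets
$\cM^k$.
\end{proof}

\section{Main bootstrap}\label{boot}

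In this section $u$ is a solution on a time interval where it stays in $\cO^k$.

\subsection{Equations in the renormalized variables}

Write $u=w_{\lambda,\gamma}$, so that $w=P+\eps$. Set $w_0=w$, $w_1=D_ww$ and
\[
\xi=w_1-P_1,\qquad\mu=-\lambda_s/\lambda,\qquad\vartheta=\gamma_s+\omega[w],\qquad
U_n=V_n[w]-V_n[P].
\]
Lemma \ref{conj} becomes
\begin{equation}\label{weq}
(\partial_s+\mu\Lambda_{-n}+i\vartheta-i\Delta+iV_n[w])w_n=0,\qquad n\in\{0,1\}.
\end{equation}
Subtracting the profile, we obtain
\begin{equation}\label{eeq}
(\partial_s+\mu\Lambda_{-n}+i\vartheta-i\Delta+iV_n[w])(w_n-P_n)
=-iU_nP_n-\Psi_n-\Mod\cdot\mathbf v_n,
\end{equation}
where
\begin{align*}
\Mod&=(\mu-b,\ \vartheta+(m+1)\eta,\ b_s+b^2+\eta^2,\ \eta_s),\\
\mathbf v_n&=(\Lambda_{-n}P_n,\ iP_n,\ \partial_bP_n,\ \partial_\eta P_n).
\end{align*}

\subsection{Estimates of remainders}

\begin{lem}[Nonlinear estimates]\label{nl}
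We have
\begin{align}
\|\xi-L_Q\eps\|_{j-1}&\le o(1)\|\eps\|_j&&(1\le j\le k),\label{n1}\\
\|U_n\|_{j-1}&\lesssim\|Q\eps\|_{j-1}+\|QL_Q\eps\|_{j-2}+o(1)\|\eps\|_j&&(j=3,k),\label{n2}
\end{align}
and
\begin{equation}\label{n3}
\|U_n\|_{L^\infty}\lesssim_Kb^2,\qquad
\|V_n[w]-V_n[Q]\|_{L^\infty}+|\omega[w]|\lesssim_Kb^{3/2}.
\end{equation}
In particular, $\|U_n\|_{k-1}\le\|\K\eps\|+o(1)\|\eps\|_k$ with $\K$ compact on $X^k$.
\end{lem}

\begin{proof}
We use Lemma \ref{calc} throughout. Let
$\varrho=|w|^2-|P|^2=2\Re(\bar P\eps)+|\eps|^2$. We have $P-Q=o(1)$ in $S^{-2}$ and
\[
\big\||\eps|^2\big\|_{j-1}\lesssim\|\eps\|_1\|\eps\|_{j-1}\lesssim\|\eps\|_0\|\eps\|_j.
\]
Hence, for $1\le j\le k$,
\begin{equation}\label{rho}
\|\varrho-2\Re(Q\eps)\|_{j-1}\le o(1)\|\eps\|_j,\qquad
\|\sB\varrho\|_j\lesssim\|\varrho\|_{j-1}\lesssim\|\eps\|_j.
\end{equation}
So $\sB\varrho$ obeys the same bounds as $\eps$. Like $|\eps|^2$, the products
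$(\sB\varrho)\eps$ and, for $j\ge2$, $|\sB\varrho|^2$ are $o(1)\|\eps\|_j$ in $X^{j-1}$.

By \eqref{DB}, $\xi=D_P\eps+(\sB\varrho)P+(\sB\varrho)\eps$. Since $D_P-D_Q=o(1)$ in
$S^{-1}$, \eqref{rho} gives \eqref{n1}. In particular
$\|\xi\|_{j-1}\lesssim\|\eps\|_j$.

By \eqref{VB},
\[
U_n=2(\sB|P|^2)(\sB\varrho)-(m+n)\sA\varrho-\tfrac12\varrho+|\sB\varrho|^2
-\sI\Re(\bar P\xi+\bar\eps P_1+\bar\eps\xi).
\]
The first three terms are $O(\|\varrho\|_{j-1})$ in $X^{j-1}$, and the fourth was
treated above. For the last one we work in $X^{j-2}$. There
$\bar P\xi=QL_Q\eps+o(1)\|\eps\|_j$ and $\bar\eps P_1=O(b\|\eps\|_j)$, while
\[
\|\bar\eps\xi\|_{j-2}\lesssim\|\eps\|_1\|\eps\|_{j-1}+\|\eps\|_2\|\eps\|_{j-2}
\lesssim\|\eps\|_0\|\eps\|_j.
\]
This proves \eqref{n2}. Its first two terms are compact by Lemma \ref{calc}(4).

Finally, \eqref{Vinf} and $|P|\lesssim Q$ give
\[
\|U_n\|_{L^\infty}\lesssim[\varrho]\lesssim\|\jp^{-2}\eps\|_{L^\infty}+\|\eps\|_1^2
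\lesssim\|\eps\|_3+\|\eps\|_1^2.
\]
Now \eqref{n3} follows from \eqref{size}, Proposition \ref{Pprop}(3) and
$\omega[w]=-\lim_{y\to\infty}(V_0[w]-V_0[Q])$.
\end{proof}

\subsection{Modulation estimates}

\begin{lem}[Modulation estimates]\label{mod}
With $\K$ compact on $X^k$,
\[
|\Mod|\le\|\K\eps\|+o(1)\|\eps\|_k+Cb^{k+1/2}.
\]
\end{lem}

\begin{proof}
Pair \eqref{eeq} for $n=0$ with each $\Z_l$ and use \eqref{Zb}. The term
$\partial_s\eps$ drops out, and the matrix $(\mathbf v_0,\Z_l)_r$ has a bounded inverse.
The term $(\mu\Lambda+i\vartheta)\eps$ contributes $O((|\Mod|+b)\|\eps\|_k)$. The term
$(-\Delta+V_0[Q])\eps$ contributes a bounded functional of $\eps\in X^k$, which is
compact. The terms $(V_0[w]-V_0[Q])\eps$ and $U_0P$ are covered by Lemma \ref{nl}, and
$\Psi_0$ by Proposition \ref{Pprop}(4).
\end{proof}

By \eqref{size} and \eqref{n3}, it follows that $|\Mod|\lesssim_Kb^{5/2}$ and
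\begin{equation}\label{ode}
\mu=b+O_K(b^{5/2}),\qquad b_s=-b^2+O_K(b^{5/2}),\qquad
|\vartheta|+|\gamma_s|\lesssim_Kb^{3/2}.
\end{equation}
So $\lambda$ and $b$ decrease, and $|\partial_s\log(b/\lambda)|\lesssim_Kb^{3/2}$.
Since $b^{3/2}\le-2b^{-1/2}b_s$, we get
\begin{equation}\label{int}
\int b^{3/2}ds\le4b_0^{1/2},\qquad\frac b\lambda=(1+o(1))\frac{b_0}{\lambda_0}.
\end{equation}

\subsection{Time averaging and modified energy inequality}

The next proposition is the main tool of the paper. Its proof uses Wiener's theorem:
if a finite measure $\nu$ on $\R$ has no atoms, then
$\tau^{-1}\int_0^\tau|\widehat\nu|^2\to0$ as $\tau\to\infty$
\cite[Theorem XI.114]{ReS}.

\begin{prop}[Modified energy inequality]\label{avg}
Let $1\le j\le5$, and let $\K$ be compact on $(yQ)^\perp$. There is a bounded quadratic
form $\mathcal J$, depending only on $\K$, such that the following holds for small
$b^*$. Suppose that $b$ and $\mu$ satisfy \eqref{ode}, and that $f$ is continuous with
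values in $(yQ)^\perp$ and solves
\[
(\partial_s+\mu\Lambda_{-j}+iH)f=G,\qquad\|G\|\le b(\|\K f\|+E),
\]
with $E=E(s)$ locally bounded. Then
$\cF=\|f\|^2-b\mathcal J(f)=(1+o(1))\|f\|^2$ satisfies
\[
\partial_s\cF\le b\big(-(2j-\tfrac12)\|f\|^2-\|\K f\|^2+9E^2\big).
\]
\end{prop}

\begin{proof}
The space $(yQ)^\perp$ has an orthonormal basis of Schwartz functions. As $\K$ is
compact, it is small in norm on the span of all but finitely many of them. So there
are finitely many Schwartz functions $g_l\in(yQ)^\perp$ with
\[
9\|\K f\|^2\le\sum_l|\langle g_l,f\rangle|^2+\tfrac1{16}\|f\|^2
\qquad\text{for }f\in(yQ)^\perp.
\]
Put $g_{l,\sigma}=e^{i\sigma H}g_l$ and
$N(\sigma,f)=\sum_l|\langle g_{l,\sigma},f\rangle|^2$. Since $Q^2\in S^0$, the
$g_{l,\sigma}$ are Schwartz, locally uniformly in $\sigma$. The operator
$\tau^{-1}\int_0^\tau g_{l,\sigma}\langle g_{l,\sigma},\cdot\rangle\,d\sigma$ has
squared Hilbert--Schmidt norm
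\[
\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau|\langle g_l,e^{i(\sigma-\sigma')H}g_l\rangle|^2
\,d\sigma\,d\sigma'.
\]
This tends to $0$ by \eqref{spec} and Wiener's theorem. Fix $\tau$ such that
$\tau^{-1}\int_0^\tau N(\sigma,f)\,d\sigma\le\frac1{16}\|f\|^2$ for all $f$, and define
\[
\mathcal J(f)=-\int_0^\tau\Big(1-\frac\sigma\tau\Big)N(\sigma,f)\,d\sigma.
\]

Let $f$ solve the equation. Moving $H$ and $\Lambda$ onto $g_{l,\sigma}$, we find for
$0\le\sigma\le\tau$ that
\[
\partial_s\langle g_{l,\sigma},f\rangle=\partial_\sigma\langle g_{l,\sigma},f\rangle
+O_{\K}(b\|f\|+\|G\|).
\]
Hence $\partial_sN=\partial_\sigma N+o(1)(\|f\|^2+E^2)$. An integration by parts in
$\sigma$ gives
\begin{align*}
\partial_s\mathcal J(f)&=N(0,f)-\frac1\tau\int_0^\tau N\,d\sigma+o(1)(\|f\|^2+E^2)\\
&\ge9\|\K f\|^2-\tfrac18\|f\|^2-o(1)(\|f\|^2+E^2).
\end{align*}
On the other hand,
\begin{equation}\label{L2}
\partial_s\|f\|^2=-2j\mu\|f\|^2+2(f,G)_r.
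\end{equation}
This is valid for $L^2$ solutions: after undoing the scaling, it is the charge identity
for the free Schr\"odinger equation with a source in $L^1_{\rm loc}L^2$. We conclude
from $2(f,G)_r\le b(\frac14\|f\|^2+8\|\K f\|^2+8E^2)$ and
$b_s\mathcal J(f)=o(b)\|f\|^2$.
\end{proof}

\begin{lem}[Equation of the adapted derivatives]\label{feq}
For $j\in\{3,k\}$, let $f_j=H^{(j-1)/2}\xi$. Then $f_j\perp yQ$,
$\|f_j-\Gamma_j\eps\|\le o(1)\|\eps\|_j$, and
$(\partial_s+\mu\Lambda_{-j}+iH)f_j=G_j$, where
\[
\|G_j\|\le b\|\K\eps\|+o(b)\|\eps\|_k+C_Kb^{3/2}\|\eps\|_j+Cb^{(j+k+1)/2}
\]
with $\K$ compact on $X^k$.
\end{lem}

\begin{proof}
The first two claims follow from $H(yQ)=0$ and \eqref{n1}. By \eqref{eeq}, we have
$(\partial_s+\mu\Lambda_{-1}+iH)\xi=F$ with
\[
F=-i(\vartheta+V_1[P]-V_1[Q])\xi-iU_1\xi-iU_1P_1-\Psi_1-\Mod\cdot\mathbf v_1.
\]
Thus $G_j=H^{(j-1)/2}F-\mu\mathcal C\xi$, where
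$\mathcal C=H^{(j-1)/2}\Lambda_{-1}-\Lambda_{-j}H^{(j-1)/2}$. Because
$H\Lambda_{-1}-\Lambda_{-3}H=(2+y\partial_y)(Q^2)$, the operator $\mathcal C$ has order
at most $j-3$ and coefficients in $S^{-2m-4}$. It is therefore compact from $X^{k-1}$
to $L^2$, and $\|\mathcal C\xi\|\le\|\mathcal CL_Q\eps\|+o(1)\|\eps\|_k$.

We estimate the five terms of $F$ in $X^{j-1}$, using Proposition \ref{Pprop} and Lemma
\ref{nl}. The first is $O_K(b^{3/2})\|\eps\|_j$. For the second,
\[
\|U_1\xi\|_{j-1}\lesssim\|U_1\|_{L^\infty}\|\eps\|_j+\|\eps\|_2\|U_1\|_{j-1}
\lesssim_Kb^{7/4}\|\eps\|_j.
\]
The third is $O(b)\|U_1\|_{k-1}$, since $P_1=O(b)$ in $S^{-2}$. The fourth is
$O(b^{(j+k+1)/2})$, since $m\ge k-2$. Finally, $\mathbf v_1=O(b)$ modulo $\C yQ$, which
$H$ annihilates. So the fifth term contributes $O(b|\Mod|)$, and Lemma \ref{mod}
applies.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition \ref{main}]
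The bounds on $b$ follow from \eqref{ode} and \eqref{int}.

We begin with the top norm. By Lemmas \ref{coer} and \ref{feq}, we have
$\|f_k\|\sim\|\eps\|_k$ and $\eps=\Gamma_k^{-1}f_k+o(1)\|\eps\|_k$ in $X^k$. Together
with \eqref{size}, this gives
\[
\|G_k\|\le b(\|\K\Gamma_k^{-1}f_k\|+Cb^{k-1/2}).
\]
Let $\cF$ be the modified energy of Proposition \ref{avg} for $f_k$. By \eqref{ode},
\[
\partial_s(b^{1-2k}\cF)=b^{1-2k}\big(\partial_s\cF+(2k-1+o(1))b\cF\big)
\le b\big(C-\tfrac14b^{1-2k}\cF\big).
\]
Initially $b^{1-2k}\cF\lesssim b_0$. Hence $b^{1-2k}\cF\lesssim1$, that is,
$\|\eps\|_k\lesssim b^{k-1/2}$. Lemma \ref{mod} then gives $|\eta_s|\lesssim b^{5/2}$.

If $k=5$, Lemma \ref{feq} and \eqref{trap} give $\|G_3\|\lesssim_Kb^{9/2}$. By
\eqref{L2}, $\partial_s(\lambda^{-3}\|f_3\|)\le\lambda^{-3}\|G_3\|$. So \eqref{int}
yields $b^{-3}\|f_3\|\lesssim b_0^2+C_Kb_0^{1/2}=o(1)$.

The two lowest norms follow from the conservation laws. The quantity $\|w_1\|/\lambda$
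is constant, and $\|w_1\|\lesssim b_0$ initially. By \eqref{int} and \eqref{n1},
\[
\|\eps\|_1\lesssim\|\xi\|\le\|w_1\|+\|P_1\|\lesssim b.
\]
Next, $\|w\|^2=\|P\|^2+2(P,\eps)_r+\|\eps\|^2$ is constant. Here
$\|P\|^2=\|Q\|^2+O_K(b^{3/2})$ and $|(P,\eps)_r|\lesssim\|\eps\|_1\lesssim b$. Hence
$\|\eps\|^2\lesssim b_0$.
\end{proof}

\subsection{Pseudoconformal blow-up of trapped solutions}\label{sharp}

\begin{proof}[Proof of the third part of Theorem \ref{T1}]
Let $u$ be trapped. By \eqref{ode} and \eqref{int},
$\lambda_t=-\mu/\lambda=-(1+o(1))b_0/\lambda_0$, so $T<\infty$. As
$\|u\|_{H^k}\lesssim1+\lambda^{-k}$, the blow-up criterion forces $\lambda\to0$, and so
$b\to0$. The integrability of $b^{3/2}$ shows that $b/\lambda\to\ell>0$ and
$\gamma\to\gamma^*$. Then $\lambda_t\to-\ell$, so $\lambda/(T-t)\to\ell$ and
\[
\|P_{\lambda,\gamma}-Q_{\ell(T-t),\gamma^*}\|\to0.
\]

It remains to study $\eps^\sharp=\eps_{\lambda,\gamma}$. By \eqref{eeq} with $n=0$,
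\[
\|\partial_s\eps^\sharp\|
=\|i\Delta\eps-i(V_0[w]+\omega[w])\eps-iU_0P-\Psi_0-\Mod\cdot\mathbf v_0\|.
\]
We have $\|\Delta\eps\|+\|V_0[Q]\eps\|\lesssim\|\eps\|_2$, $\|\Psi_0\|\lesssim b^2$ and
$\|\mathbf v_0\|\lesssim b^{-1/2}$. With \eqref{size} and \eqref{n3}, this gives
$\|\partial_s\eps^\sharp\|\lesssim_Kb^{3/2}$. Thus $\eps^\sharp$ converges in $L^2$ to
some $u^*$. Finally, \eqref{trap} gives
$\|\nabla^{k-2}\eps^\sharp\|\lesssim K(b/\lambda)^{k-2}$, so $u^*\in H^{k-2}_m$.
\end{proof}

\subsection{Existence of special $\eta_0$}

\begin{proof}[Proof of Proposition \ref{pm}]
Let $u(0)\in\cO^k_\init$ and $z=\eta/b^{3/2}$. By Proposition \ref{main} and
\eqref{ode},
\[
z_s=\tfrac32(1+o(1))bz+O(b),
\]
with a constant independent of $K$. For large $K$, the inequality $\pm z>K/4$ therefore
implies $\pm z_s\ge\mu|z|$. Once it holds, it persists and $\lambda|z|$ increases. So
$\cO_+$ and $\cO_-$ are disjoint. They also miss $\cM^k$, because a trapped solution has
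$|z|<K$ and $\lambda\to0$.

Suppose now that $u$ is not trapped. At the first exit time,
$u\in\overline{\cO^k}\setminus\cO^k$. By Lemma \ref{decomp}, the coordinates are
continuous up to that time, and $\lambda>0$ there. For large $K$, Proposition
\ref{main} shows that $0<b<b^*$ and that the bounds on $\eps$ in \eqref{trap} are still
strict. Hence $|z|=K$ at the exit time, and $u(0)\in\cO_+\cup\cO_-$.
\end{proof}

This completes the proof of Theorem \ref{T1}.

\section{Lipschitz blow-up manifold}\label{lip}

From now on $K$ is fixed. Constants and compact operators may depend on it. Primes refer
to a second solution.

\subsection{Reduction of Theorem \ref{T2}}\label{reduction}

\begin{prop}[Lipschitz estimate]\label{diff}
If $u$ and $u'$ are $H^k_m$-trapped and $|b_0'/b_0-1|\le b^*$, then
\[
|\eta_0-\eta_0'|\lesssim|b_0-b_0'|+\|\eps_0-\eps_0'\|_1.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}, assuming Proposition \ref{diff}]
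The uniqueness of $\eta_0$ is immediate. Fix $\hat u\in\cM^k$; constants in this proof
may depend on it. By Lemma \ref{decomp}, the map
\[
\Xi(u)=(\lambda,\gamma,b,\eps^\sharp),\qquad\eps^\sharp=u-P(b,\eta)_{\lambda,\gamma},
\]
is $C^1$ near $\hat u$, with values in $\R^3\times H^k_m$.

\textbf{Step 1.} We claim that, for $u_0,u_0'\in\cM^k$ near $\hat u$,
\begin{equation}\label{lipXi}
|\eta_0-\eta_0'|\lesssim|\lambda_0-\lambda_0'|+|\gamma_0-\gamma_0'|+|b_0-b_0'|
+\|\eps_0^\sharp-\eps_0'^\sharp\|_{H^1}.
\end{equation}
We may assume that $\lambda_0\ge\lambda_0'$. Since $-\lambda_t\sim1$, we have
$\lambda(t_0)=\lambda_0'$ at a time $t_0\lesssim\lambda_0-\lambda_0'$. On $[0,t_0]$, the
solution $u$ is bounded in $H^3$, so $\partial_tu$ is bounded in $H^1$. The parameters
also have bounded time derivatives. Hence they move by $O(t_0)$, and so does
$\eps^\sharp$ in $H^1$. Because the scales now agree,
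\[
\|\eps(t_0)-\eps_0'\|_1\lesssim\|\eps^\sharp(t_0)-\eps_0'^\sharp\|_{H^1}
+|\gamma(t_0)-\gamma_0'|.
\]
Proposition \ref{diff}, applied to $u(t_0+\cdot)$ and $u'$, gives \eqref{lipXi}.

\textbf{Step 2.} Let $v$ be the tangent at $\hat u$ to the curve along which only $\eta$
varies. Then $d\eta(\hat u)v=1$ and $d\Xi(\hat u)v=0$. Put $X_s=\ker d\eta(\hat u)$. For
$u_0,u_0'\in\cM^k$, write $u_0-u_0'=x+\tau v$ with $x\in X_s$. Near $\hat u$, the left
side of \eqref{lipXi} is at least $\frac12|\tau|-\|x\|_{H^k}$. Its right side is at most
$C\|x\|_{H^k}$ plus an arbitrarily small multiple of $|\tau|$. Hence
$|\tau|\le L\|x\|_{H^k}$ for some $L>0$. So, in a small box
\[
\mathcal B=\{\hat u+x+\tau v:\|x\|_{H^k}<r,\ |\tau|<2Lr\}\subset\cO^k_\init,
\]
the set $\cM^k$ is a Lipschitz graph over a subset of $X_s$.

\textbf{Step 3.} We show that this subset is the whole ball $\|x\|_{H^k}<r$. By
uniqueness, Proposition \ref{pm} and connectedness, the two halves $\pm(\eta-\hat\eta)>0$
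of the $\eta$-curve in $\cO^k_\init$ lie in $\cO_\pm$. The sets
$\mathcal B\cap\{\pm\tau>L\|x\|_{H^k}\}$ are convex and avoid $\cM^k$, and each meets
the corresponding half of the curve. So they too lie in $\cO_\pm$. Every segment of
$\mathcal B$ on which $x$ is fixed joins these two sets, and therefore meets $\cM^k$.
\end{proof}

\subsection{Difference estimates}

Let $u,u'$ be as in Proposition \ref{diff}. Define $s'=s'(s)$ by
$\lambda'(s')/\lambda_0'=\lambda(s)/\lambda_0$. Primed quantities are evaluated at
$s'(s)$, and $\delta$ denotes the unprimed quantity minus the primed one. Then
$ds'/ds=\mu/\mu'$, and $b'=(1+o(1))b$ by \eqref{int}. Set
\[
d=|\delta b|+|\delta\eta|+\|\delta\eps\|_1,\qquad\Theta=\vartheta+V_1[w]-V_1[Q],
\]
and decompose
\[
\delta w_1=-\tfrac12(p+iq)yQ+f,\qquad p,q\in\R,\quad f\perp yQ.
\]
Let $\zeta=yQ/\|yQ\|^2$, so that $\langle\zeta,\delta w_1\rangle=-\frac12(p+iq)$.

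\begin{lem}[Difference estimates]\label{dlem}
We have $d\sim|p|+|q|+\|f\|$ and
\begin{equation}\label{pq}
|p-\delta\eta|+|q-\delta b|+\|f\|\lesssim\|\delta\eps\|_1+o(d).
\end{equation}
Moreover, there is a fixed real function $\Theta_\eta\in L^\infty$ with
$\langle\zeta,\Theta_\eta\,yQ\rangle=1$ such that
\begin{equation}\label{dTheta}
|\delta\mu-q|+\|\delta\Theta-p\Theta_\eta\|_{L^\infty}\le\|\K f\|+o(d).
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} By Proposition \ref{Pprop}(1) with $\nu=\frac14$,
\[
\delta w=\delta\eta\,h_\eta+\delta b\,h_b+\delta\eps+o(d)\quad\text{in }X^1.
\]
Let $\varrho=|w|^2-|w'|^2$. Since $w$ and $w'$ are $o(1)$-close to $Q$ in $H^1$, we have
$\varrho=2\Re(Q\,\delta w)+o(d)$, both in $L^2$ and in the norm $[\,\cdot\,]$. Note that
$\|\sB\varrho\|_{L^\infty}\lesssim\|\varrho\|$ and $|a[w']-a[Q]|=o(1)$. By \eqref{DB}
and \eqref{null}, we obtain in $L^2$
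\[
\delta w_1=D_{w'}\delta w+(\sB\varrho)w
=-\tfrac12(\delta\eta+i\delta b)yQ+L_Q\delta\eps+o(d).
\]
Thus $f=\Gamma_1\delta\eps+o(d)$ and
$p+iq=\delta\eta+i\delta b-2\langle\zeta,L_Q\delta\eps\rangle+o(d)$. With Lemma
\ref{coer}, this proves the first two claims. It also shows that
\begin{equation}\label{dw}
\delta w=p\,h_\eta+q\,h_b+\mathcal Tf+o(d)\quad\text{in }X^1,
\end{equation}
for a fixed bounded operator $\mathcal T:L^2\to X^1$.

\textbf{Step 2.} By \eqref{Vinf}, $\delta V_n=\dot V_n\delta w+o(d)$ in $L^\infty$, where
\[
\dot V_nh=V_n^{\rm lin}(2\Re(Qh))+V^{\rm quad}(2Q^2,2\Re(Qh))
\]
is the derivative of $V_n$ at $Q$. Clearly $\dot V_nh_b=0$. The map
$\dot V_n:X^1\to L^\infty$ is compact. Indeed, a weakly null sequence $h_j$ of index $m$
in $X^1$ is bounded in $L^\infty$ and tends to $0$ locally uniformly on $(0,\infty)$, so
$[Qh_j]\to0$.

\textbf{Step 3.} Let $\mathbf m=(\mu,\vartheta,b_s,\eta_s)$, and let $\mathbf m'$ be the
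same vector for $u'$ in its own time $s'$. Pairing \eqref{weq} for $n=0$ with $\Z_l$
gives
\[
\mathbf m\cdot\big((\Lambda w,iw,\partial_bP,\partial_\eta P),\Z_l\big)_r
=-\big(i(-\Delta+V_0[w])w,\Z_l\big)_r.
\]
The matrix on the left is within $o(1)$ of the invertible matrix of Section
\ref{spaces}. It differs from the primed matrix by $O(d)$, and $\mathbf m'=O(b)$.
Subtracting the primed identity and using Step 2, we find
\[
\delta\mathbf m\cdot\big((\Lambda Q,iQ,h_b,h_\eta),\Z_l\big)_r
=-(i\mathcal N\delta w,\Z_l)_r+o(d),
\]
where $\mathcal Nh=(-\Delta+V_0[Q])h+(\dot V_0h)Q$. Differentiating \eqref{exact} for
$n=0$ at $b=\eta=0$ gives $\mathcal Nh_b=i\Lambda Q$ and $\mathcal Nh_\eta=(m+1)Q$. By
\eqref{dw}, the quantities $\delta\mu-q$ and $\delta\vartheta+(m+1)p$ are therefore
fixed bounded functionals of $f$, up to $o(d)$. This proves \eqref{dTheta} with
$\Theta_\eta=\dot V_1h_\eta-(m+1)$.

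Finally, differentiating \eqref{exact} for $n=1$ in $\eta$ at $b=\eta=0$ gives
\[
H(yh_\eta)+(\dot V_1h_\eta)yQ=(m+2)yQ.
\]
The functional $\langle\zeta,H\,\cdot\,\rangle$ vanishes on $X^2$ by density, and
$yh_\eta\in X^2$. Hence $\langle\zeta,\Theta_\eta\,yQ\rangle=1$.
\end{proof}

\subsection{Proof of Proposition \ref{diff}}

\begin{proof}
\textbf{Step 1.} Equations of $p$, $q$ and $f$.

For $n=1$, \eqref{weq} reads $(\partial_s+\mu\Lambda_{-1}+iH+i\Theta)w_1=0$. Since
$ds'/ds=\mu/\mu'$, we obtain
\begin{equation}\label{deq}
(\partial_s+\mu\Lambda_{-1}+iH)\delta w_1
=R:=-i\Theta\,\delta w_1-i\,\delta\Theta\,w_1'+i\frac{\delta\mu}{\mu'}(H+\Theta')w_1'.
\end{equation}
By Proposition \ref{Pprop}(2), Lemma \ref{nl}, \eqref{size} and \eqref{ode},
\[
\|\Theta\|_{L^\infty}+\|\Theta'\|_{L^\infty}\lesssim b^{3/2},\qquad
\|w_1'\|\lesssim b,\qquad\|Hw_1'\|\lesssim b^2.
\]
So Lemma \ref{dlem} gives $\|R\|\lesssim b(|p|+|q|+\|\K f\|+o(d))$.

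Interpolating the bounds in Proposition \ref{Pprop}(2), we get
$P_1'=-\frac i2b\,yQ+o(b)$ in $L^2$. Also
\[
\|\zeta\xi'\|_{L^1}\lesssim\|\jp^{-1/2}\xi'\|\lesssim\|\xi'\|_0^{3/4}\|\xi'\|_2^{1/4}=o(b).
\]
Together with $H\zeta=0$ and \eqref{dTheta}, these yield
\[
\langle\zeta,R\rangle=-\tfrac b2\langle\zeta,\delta\Theta\,yQ\rangle+o(bd)
=-\tfrac b2p+O(b\|\K f\|)+o(bd).
\]
Since $\Lambda$ is antisymmetric,
$\langle\zeta,\Lambda_{-1}\delta w_1\rangle=-\frac12(p+iq)-\langle\Lambda\zeta,f\rangle$.
Pairing \eqref{deq} with $\zeta$ therefore gives
\[
(p+iq)_s+b(p+iq)=bp+O(b\|\K f\|)+o(bd).
\]
Now substitute $\delta w_1=-\frac12(p+iq)yQ+f$ into \eqref{deq}. We conclude that there
are a compact operator $\K_0$ and a constant $C_0\ge1$ such that
\begin{align}
|p_s|+|q_s+bq|&\le b(\|\K_0f\|+o(d)),\label{pqeq}\\
\|(\partial_s+\mu\Lambda_{-1}+iH)f\|&\le b(\|\K_0f\|+E),\qquad
E=C_0(|p|+|q|)+o(d).\notag
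\end{align}

\textbf{Step 2.} The invariant cone.

Let $\alpha=1/(72C_0^2)$. Apply Proposition \ref{avg} with $j=1$ and
$\K=(8/\alpha)^{1/2}\K_0$. Its modified energy satisfies
\[
\alpha\,\partial_s\cF\le b\big(-\tfrac32\alpha\|f\|^2-8\|\K_0f\|^2
+\tfrac14(p^2+q^2)+o(d^2)\big).
\]
By \eqref{pqeq},
\[
\partial_s(p^2-q^2)\ge b\big(2q^2-\tfrac14(p^2+q^2)-8\|\K_0f\|^2-o(d^2)\big).
\]
Hence $\mathcal Y=p^2-q^2-\alpha\cF$ obeys
\[
\partial_s\mathcal Y+\mu\mathcal Y\ge\tfrac b2\big(p^2+q^2+\alpha\|f\|^2-o(d^2)\big)\ge0.
\]
In other words, $\mathcal Y/\lambda$ is nondecreasing. Both solutions are trapped, so
$|\mathcal Y|\lesssim d^2\lesssim b^2$. By \eqref{int} and Section \ref{sharp},
$\mathcal Y/\lambda\to0$ at the blow-up time. Therefore $\mathcal Y\le0$ initially, which
gives $|p|\lesssim|q|+\|f\|$ at $t=0$. By \eqref{pq},
\[
|\delta\eta|\lesssim|\delta b|+\|\delta\eps\|_1+o(d)\quad\text{at }t=0,
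\]
and the last term is absorbed.
\end{proof}

\appendix
\section{Hardy inequalities and adapted function spaces}\label{app}

By density it suffices to consider smooth compactly supported functions. For them,
Plancherel's theorem gives $\|\nabla^jf\|\sim\|\nabla^{j-1}\partial_\pm f\|$. If $c(y)$
is real and bounded and $f=O(y^j)$ at the origin, integration by parts gives
\begin{equation}\label{hardy}
\Re\int\Big(\partial_yf-\frac cyf\Big)\bar f\,y^{1-2j}=\int(j-1-c)|f|^2y^{-2j}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{calc}]
(1) Interpolation on the unit disc and on dyadic annuli gives, for $i<j$ and every
$\delta>0$,
\begin{equation}\label{ehr}
\|\jp^{i-j}\nabla^if\|\le\delta\|\nabla^jf\|+C_\delta\|\jp^{-j}f\|.
\end{equation}
This proves the equivalence. Both $\|\nabla^jf\|$ and $\|\jp^{-j}f\|$ are log-convex in
$j$.

(2) This follows from (1) and the Gagliardo--Nirenberg--Moser inequality
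\[
\|\nabla^j(fg)\|\lesssim\|f\|_{L^\infty}\|\nabla^jg\|+\|g\|_{L^\infty}\|\nabla^jf\|.
\]

(3) With $c=n\ge j$, \eqref{hardy} gives $\|y^{-j}f\|\le\|y^{1-j}\partial_+f\|$. Iterate
this and use (1). The uniform bound follows from
$|f|^2\le2\int_0^\infty|f||\partial_yf|\,dy$.

(4) This is Leibniz's rule together with Rellich's theorem.

(5) Write $\sA\varrho(x)=\int_0^1\varrho(\sigma x)\,\sigma\,d\sigma$. For $p\ge0$ and
$0<\sigma\le1$,
\[
\|\jp^{-p}\nabla^i(\varrho(\sigma\,\cdot))\|\le\sigma^{i-1}\|\jp^{-p}\nabla^i\varrho\|.
\]
So $\sA$ is bounded on $X^j$ and for each norm $\|\jp^{-p}\cdot\|$. For $\sB$, use (1)
with $\partial_-\sB\varrho=\frac12\varrho$ and $|\sB\varrho|\le y|\sA\varrho|$. For $\sI$,
use (1) with $\nabla\sI g=g(y)(\cos\theta,\sin\theta)$ and $\sI g=y^2\sA(g/y)$. The latter
identity and (3) give
\[
\|\jp^{-j-1}\sI g\|\lesssim\|\jp^{1-j}g/y\|\lesssim\|\jp^{1-j}g\|_1\lesssim\|g\|_j.\qedhere
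\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{coer}]
Lemma \ref{calc} and \eqref{DB} show that $L_Q:X^j\to X^{j-1}$ and
$\Gamma_j:X^j\to L^2$ are bounded. By the usual compactness argument, it suffices to
prove that $\Gamma_j$ is injective on $X^j\cap\Z^\perp$ and that
\begin{equation}\label{sub}
\|h\|_j\lesssim\|\Gamma_jh\|+\|\K h\|\qquad\text{for all }h\in X^j\text{ of index }m.
\end{equation}

We have $a[Q]\le-1$ for $y\ge1$. Applying \eqref{hardy} to $(1-\chi)h$ with $c=a[Q]$, we
get
\[
\|\jp^{-j}h\|\lesssim\|D_Qh\|_{j-1}+\|h\|_{L^2(y\le2)}.
\]
Since $D_Q-\partial_+\in S^{-1}$, \eqref{ehr} gives
$\|\nabla^jh\|\lesssim\|D_Qh\|_{j-1}+\|\jp^{-j}h\|$. The operator
$L_Q-D_Q:X^j\to X^{j-1}$ is compact. So $g=L_Qh$ satisfies
$\|h\|_j\lesssim\|g\|_{j-1}+\|\K h\|$. For $j=1$ this is \eqref{sub}, because $1-\pi$ has
finite rank. For $j\ge3$, $g$ has index $m+1\ge j-1$, so
$\|g\|_{j-1}\sim\|\Delta^{(j-1)/2}g\|$. Moreover $H^{(j-1)/2}-(-\Delta)^{(j-1)/2}$ is
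compact from $X^{j-1}$ to $L^2$. This proves \eqref{sub}.

Suppose that $\Gamma_jh=0$. We claim that $g\in\C yQ$. This is clear for $j=1$. It holds
for $j=3$ because a solution of the radial equation $Hg=0$ that is not a multiple of
$yQ$ is singular like $y^{-m-1}$ at the origin. For $j=5$, the same fact gives
$Hg=\kappa\,yQ$ with $\kappa\in\C$. Here $m\ge3$, so $\jp^2yQ\in L^2$. The functional
$\langle yQ,H\,\cdot\,\rangle$ is thus continuous on $X^4$, and it vanishes by density.
Hence $\kappa=0$, and the claim follows.

By \eqref{null}, we can subtract a real combination of $h_b$ and $h_\eta$ from $h$ to
obtain a solution $Q\psi$ of $L_Q(Q\psi)=0$. By \eqref{LQ}, $\partial_y\psi$ is bounded
near $0$, and $\psi$ is determined by $\psi(0)\in\C$. So $Q\psi$ is a real combination of
$\Lambda Q$ and $iQ$. If $h\in\Z^\perp$, admissibility now gives $h=0$.
\end{proof}

\end{document}
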